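\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\mathsf d}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}[theorem]{Note}

\begin{document}
\title{Sparse dynamical networks: phase transitions at finite rewiring speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles on a torus, interacting along the edges of a random network of bounded mean degree. Links are created at a rate which depends on the positions and survive for a time of order $\ep$. The dynamics is in general not reversible and its invariant measure is not explicit. We prove that, for every sufficiently small \emph{fixed} $\ep$, the stationary state has a phase transition as $N\to\infty$. If the averaged equation has a non-degenerate continuous transition, then the particle system has a sharp critical diffusivity $D_c(\ep)$. We identify the limit of the empirical measure above, at and just below $D_c(\ep)$, show that the critical exponent is $1/2$, and compute $D_c(\ep)$ to first order in $\ep$. Discontinuous transitions persist as well. The proof rests on an exact kinetic description, valid for every $\ep>0$, and on a large deviation principle for the invariant measure, which requires no convexity and no relation between $N$ and $\ep$.

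\vspace{5pt}
{\sc AMS Classification (MSC 2020).} 60K35, 82C26, 60F10, 35Q84, 82C31.
\end{abstract}
\maketitle

\section{Introduction}

Phase transitions of mean-field diffusions with gradient interactions are well understood. The invariant measure is a Gibbs measure, it concentrates on the minimizers of a free energy, and one studies how these minimizers change with the noise \cite{CP,CGPS,DG2}. When the interactions follow a static graph of bounded mean degree, the dynamics over bounded times is described by local weak limits \cite{ORS,LRW}, and results on phase transitions, such as \cite{DM}, again start from a Gibbs measure. If the sparse graph evolves together with the particles, the process is in general not reversible, and there is no formula for the stationary state to start from.

We study the basic model of this kind, which comes from the biology of cross-linked cells and fibres \cite{DDP,BDZ} and is described in Section \ref{sec:model}. There are $N$ diffusing particles, and two of them exert a force on each other only while they are linked. A link appears at a rate which depends on the relative position of its endpoints, and disappears after a time of order $\ep$. Each particle has $O(1)$ links at any given time.

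\smallskip
Barr\'e, Degond and Zatorska \cite{BDZ}, following \cite{DDP}, formally derived a closed pair of kinetic equations for the densities of particles and links. From these they obtained a non-linear Fokker--Planck equation as $\ep\to0$, and found both continuous and discontinuous transitions in it. Barr\'e, Carrillo, Degond, Peurichard and Zatorska \cite{BCDPZ} then asked whether the particle system has these transitions too. Their simulations indicate that it does, at critical values which depend on $\ep$ and approach the macroscopic ones. The first rigorous link between the two levels is due to Barr\'e, Dobson, Ottobre and Zatorska \cite{BDOZ}, who derived the Fokker--Planck equation in the regime $N\ep\to0$. Their estimate is uniform in time under a strong convexity assumption, which rules out phase transitions. They also leave open how to let $N\to\infty$ at fixed $\ep$.

Rigorous limits for co-evolving networks have since been obtained in dense or mean-field scalings, see for instance \cite{AHR,CD,FZ,CNP}; pair closures are discussed in \cite{Bur}. For the random batch method, where disjoint groups are redrawn independently of the positions, the limit at fixed time step is identified in \cite{JL}. We know of no earlier proof of a phase transition in the model of \cite{BDZ,BCDPZ,BDOZ}.

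\medskip
Theorem \ref{thm:main}, our main result, answers the question of \cite{BCDPZ} for smooth kernels and small fixed $\ep$, with the limit $t\to\infty$ taken before $N\to\infty$. In the continuous case it gives a sharp critical point, the two phases and the critical exponent. It also gives the first correction to the critical point, and this shows that the kinetic equations of \cite{BDZ} are inexact already at order $\ep$.

There are three difficulties. First, the macroscopic equation may have many stable states, whose weights in the invariant measure are decided by exponentially rare transitions. We show that averaging holds at the exponential scale, and deduce that the free energy selects the phase (Theorem \ref{thm:ldp}). Here we use the ideas of Freidlin and Wentzell \cite{FW} and of Dawson and G\"artner \cite{DG,DG2}. Second, an approximation with an error depending on $\ep$ cannot locate a critical point. We therefore work with the exact limit at fixed $\ep$, a non-linear hierarchy indexed by trees (Theorem \ref{thm:kin}). The use of tree hierarchies and $L^2$ estimates goes back to Jabin, Poyato and Soler \cite{JPS}, for static weights. In our setting the destruction of links provides a damping which closes these estimates for all times. We then reduce the hierarchy to a scalar recursion, using the weighted norms of centre manifold theory \cite{HI}. Third, the uniform state remains a solution below the critical point, and we must show that the invariant measure does not charge it. For this we prove that the hierarchy governs the system on \emph{every} event whose probability is not exponentially small.

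\medskip
Section \ref{sec:desc} contains the model and the results. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:ldp} and three propositions. Section \ref{sec:N} treats the limit $N\to\infty$, Section \ref{sec:hier} the hierarchy for small $\ep$, and Section \ref{sec:ldp} the large deviations.

\section{Description of the model and statement of main results}\label{sec:desc}

\subsection{Description of the Model}\label{sec:model}
The particles $X^1_t,\dots,X^N_t$ move on the torus $\T=\prod_{l=1}^n\R/L_l\mathbb Z$, which carries the normalized Lebesgue measure. The network is a symmetric matrix $A(t)$ with entries in $\{0,1\}$ and zero diagonal. The dynamics is
\begin{subequations}\label{model}
\begin{gather}
dX^i_t=\sum_{j\ne i}A_{ij}(t)K(X^j_t-X^i_t)\,dt+\sqrt{2D}\,dB^i_t,\label{slow}\\
A_{ij}:\quad 0\to1\ \text{ at rate }\ \frac{\varphi(X^j_t-X^i_t)}{N\ep},\qquad 1\to0\ \text{ at rate }\ \frac1\ep .\label{fast}
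\end{gather}
\end{subequations}
Here:
\begin{itemize}
\item the $B^i$ are independent standard Brownian motions and $D>0$;
\item $K:\T\to\R^n$ is the force transmitted by a link;
\item $\varphi:\T\to[0,\infty)$ is the formation kernel, and $\ep$ is the mean lifetime of a link.
\end{itemize}
This is the system of \cite{BDOZ}, with their constants $\nu_f,\nu_d$ absorbed into $\varphi$ and $\ep$. The confining potential is replaced by periodic boundary conditions, as in \cite{BDZ,BCDPZ}. The process has a unique invariant measure $\pi^{N,\ep,D}$ (Appendix \ref{app}), which is therefore translation invariant. We write $\mu^N=\frac1N\sum_i\delta_{X^i}$ for the empirical measure.

\subsection{Main Results}
We begin with a formal computation. A \emph{copy} of a finite graph is an injective map $\iota$ from its vertices to $\{1,\dots,N\}$ which sends edges to links. For a tree $T$ with $|T|$ vertices, set
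\[
f^N_T(t)=\frac1N\sum_{\text{copies $\iota$ of $T$ at time $t$}}\delta_{(X_t^{\iota(v)})_{v\in T}} .
\]
A copy is moved by its own links and by the links attached to it. It is destroyed with any of its links, and it is created when a new link joins two smaller trees. If short cycles are neglected, this leads to
\begin{equation}\label{hier}
\partial_tf_T=\cG_Tf+\frac1\ep\sum_{\text{edges $vw$ of $T$}}\big(\varphi(x_w-x_v)f_{T'}f_{T''}-f_T\big),
\end{equation}
where $T',T''$ are the two components of $T$ without the edge $vw$, and
\[
\cG_Tf=D\Delta f_T-\sum_{v\in T}\nabla_{x_v}\cdot\Big(K_{T,v}f_T+\int K(y-x_v)f_{T+v}(\cdot,y)\,dy\Big).
\]
Here $K_{T,v}=\sum_{w\sim v}K(x_w-x_v)$, and $T+v$ is $T$ with a new leaf, at position $y$, attached to $v$. We write $\rho$ and $g$ for the members of $f$ with one and two vertices. The first equation of the hierarchy is
\begin{equation}\label{first}
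\partial_t\rho=D\Delta\rho-\nabla\cdot J,\qquad J(x)=\int K(y-x)g(x,y)\,dy .
\end{equation}
A \emph{solution} of \eqref{hier} is a weakly continuous distributional solution for which $\rho_t$ is a probability density and, for some constant $a\geq1$,
\begin{equation}\label{bound}
0\le f_T\le a^{|T|}\qquad\text{for all }T .
\end{equation}

As $\ep\to0$ one expects $g=\varphi(y-x)\rho(x)\rho(y)$. If $\varphi K=\nabla W$, then \eqref{first} becomes the macroscopic equation of \cite{BDZ,BDOZ},
\begin{equation}\label{macro}
\partial_t\rho=D\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho).
\end{equation}
Its free energy, taken to be $+\infty$ on measures without a density, is
\[
\cF_D(\rho)=\int\rho\log\rho+\frac1{2D}\iint W(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
Two thresholds are attached to \eqref{macro}:
\[
D_0=\max_{k\ne0}\big(-\hat W(k)\big),\qquad D_*=\inf\{D>0:\ \text{the density $1$ minimizes }\cF_D\}.
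\]
The uniform density is linearly stable for $D>D_0$, and $D_0\le D_*<\infty$. In the statements below, $\dist$ is the Wasserstein-1 distance. The hypotheses, and the critical wave vector $q$, are introduced in Section \ref{sec:hyp}.

\begin{theorem}\label{thm:main}
Assume \ref{H1} and \ref{H2}. Consider $\mu^N$ under $\pi^{N,\ep,D}$, and let $N\to\infty$ with $\ep$ and $D$ fixed.
\begin{description}
\item[a)] For every $\sigma>0$ there are $\ep_0,\delta>0$ such that the following holds for $\ep\le\ep_0$. If $D\ge D_*+\sigma$, then $\mu^N\to1$ in probability. If $\sigma\le D\le D_*-\sigma$, then $\dist(\mu^N,1)\ge\delta$ with probability tending to one.
\item[b)] If $D_*>D_0$, the transition is discontinuous: $\ep_0$ and $\delta$ can be chosen so that, for all $\ep\le\ep_0$ and $D\ge\sigma$, no limit law of $\mu^N$ charges $\{0<\dist(\cdot,1)<\delta\}$.
\item[c)] If \ref{H3} holds, the transition is sharp and continuous. There are $\sigma,\ep_0>0$ and, for each $\ep\le\ep_0$, a number $D_c(\ep)\in(D_0-\sigma,D_0+\sigma)$ with the following properties.
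\begin{itemize}
\item For every $D\ge D_c(\ep)$, $\mu^N\to1$ in probability.
\item For $D_0-\sigma\le D<D_c(\ep)$, $\mu^N$ converges in law to a uniformly random translate of a deterministic non-constant density $\rho^{\ep,D}$. As $D\uparrow D_c(\ep)$ we have $\rho^{\ep,D}\to1$ and
\begin{equation}\label{exponent}
|\hat\rho^{\ep,D}(q)|\sim\sqrt{\kappa_\ep\,(D_c(\ep)-D)},\qquad
\lim_{\ep\to0}\kappa_\ep=\kappa_0:=\frac{2(D_0+\hat W(2q))}{D_0(D_0+2\hat W(2q))}.
\end{equation}
\end{itemize}
Moreover $D_c(\ep)=D_0+\ep D_1+o(\ep)$, where, with $\Gamma=\varphi K+D_0\nabla\varphi$,
\begin{equation}\label{shift}
D_1=-\frac1{|q|^2}\int\Gamma\cdot\Big[\big(1+\cos(q\cdot x)\big)(q\cdot K)\,q+2\sin(q\cdot x)\,\nabla(q\cdot K)\Big]dx .
\end{equation}
\end{description}
\end{theorem}

\begin{theorem}\label{thm:ldp}
Assume \ref{H1} and \ref{H2}. Let $\ep_N\to0$ and $D_N\to D>0$, at arbitrary rates. Under $\pi^{N,\ep_N,D_N}$, the measure $\mu^N$ satisfies the large deviation principle with speed $N$ and rate function $\cF_D-\min\cF_D$.
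\end{theorem}

\begin{theorem}\label{thm:kin}
Assume \ref{H1} and let $D>0$.
\begin{description}
\item[a)] Let $\ep>0$ be arbitrary. Suppose that the initial positions are i.i.d.\ with a bounded density $\rho_0$ and that, independently, each link is present with probability $c_0/N$, independently of the others. Then \eqref{hier} has a unique solution on $[0,\infty)$ with $f_T(0)=c_0^{|T|-1}\rho_0^{\otimes|T|}$, and $f^N_T(t)\to f_T(t)$ weakly, in probability, for all $T$ and $t$.
\item[b)] For every $a$ there are $\ep_0,\alpha>0$ such that, for $\ep\le\ep_0$, any two solutions on $\R$ obeying \eqref{bound} satisfy
\[
\|f_T(t)-\tilde f_T(t)\|_{L^2}\le\alpha^{|T|}\sup_{s\le t}e^{-(t-s)/(8\ep)}\|\rho_s-\tilde\rho_s\|_{L^2}.
\]
\end{description}
\end{theorem}

\begin{Note}
We add some remarks on these statements.
\begin{itemize}
\item The simplest example is the noisy Kuramoto model on a dynamical Erd\H os--R\'enyi graph of mean degree $c_1$: take $\T=\R/2\pi\mathbb Z$, $K=\sin$ and $\varphi\equiv c_1$. Then
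\[
D_c(\ep)=\tfrac12c_1(1-\ep)+o(\ep).
\]
Any $c_1>0$ is allowed, so order appears even when the network at each given time has no giant component.
\item The closure of \cite{BDZ} transports each end of a link with the mean velocity $J/\rho$. When $\varphi$ is constant, it is solved by $g=\varphi\,\rho\otimes\rho$ for any solution $\rho$ of \eqref{macro}. In the example above it thus predicts that the uniform state is unstable for $D_c(\ep)<D<D_0$, where the particle system is in fact uniform.
\item By Theorem \ref{thm:kin} b), an exact closure does exist for small $\ep$, but it has memory: $g$ is a function of the past of $\rho$, which is forgotten on the time scale $\ep$.
\item We do not treat the stationary state for large $\ep$. The Hookean kernels of \cite{BDZ,BCDPZ} have to be smoothed to satisfy \ref{H1}. In case b) we do not prove that the jump occurs at a single value of $D$.
\end{itemize}
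\end{Note}

\subsection{Setting, Notation and Assumptions}\label{sec:hyp}
We write $\cP$ for the compact space of probability measures on $\T$, $\|\cdot\|$ for $L^2$ norms, and $\hat u(k)=\int u\,e^{-ik\cdot x}dx$ for $k\in\prod_l(2\pi/L_l)\mathbb Z$. Constants $C,c>0$ may change from line to line and never depend on $N$.
\begin{enumerate}[label=\textbf{\textup{[H.\arabic*]}}]
\item\label{H1} $K$ is smooth and odd, and $\varphi$ is smooth, even and non-negative.
\item\label{H2} $\varphi K=\nabla W$ for a function $W$ of mean zero, and $D_0>0$.
\item\label{H3} The density $1$ is the only minimizer of $\cF_{D_0}$, the maximum defining $D_0$ is attained only at one pair $\pm q$, and $D_0+2\hat W(2q)>0$.
\end{enumerate}

\begin{Note}
The gradient condition in \ref{H2} is automatic for $n=1$, and for central forces with a short-range radial $\varphi$. Since $D\cF_D(\rho)$ is strictly increasing in $D$ whenever $\rho\neq1$ has finite entropy, $1$ is the only minimizer for $D>D_*$. Hypothesis \ref{H3} implies $D_*=D_0$, and its last condition is the supercriticality criterion of \cite{BDZ,BCDPZ}. It holds, for example, if $\hat W(k)\ge0$ for all $k\ne\pm q$, because $\int\rho\log\rho>|\hat\rho(q)|^2$ for $\rho\ne1$.
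\end{Note}

We build the network from Poisson processes which do not depend on the positions. Fix $\bar c\ge\max(1,\sup\varphi)$. Each ordered pair $(i,j)$ receives \emph{proposals} at rate $\bar c/(2N\ep)$. A proposal made at time $s$ carries an exponential lifetime $\ell$ of mean $\ep$ and a uniform mark $w\in[0,1]$, and it is \emph{alive} during $[s,s+\ell)$. It is accepted if $A_{ij}(s-)=0$ and $\bar cw\le\varphi(X^j_s-X^i_s)$, and it then links $i$ and $j$ while it is alive.

Let $d_i^+(t)$ and $d_i^-(t)$ count the alive proposals on pairs $(i,\cdot)$ and $(\cdot,i)$ respectively. Then $d_i=d_i^++d_i^-$ bounds the degree of $i$. The processes $d_i^+$ are independent and stationary, with Poisson marginals of mean at most $\bar c/2$, and the same holds for the $d_i^-$. Unless stated otherwise, $\PP$ refers to the stationary process, indexed by $t\in\R$.

We also use external drifts $b(t,x)=\ind_{[0,1]}(t)b_0(x)$, with $b_0$ smooth and $|b_0|\le1$. Under $\PP^b$ the process is stationary up to time $0$, and $b(t,X^i_t)dt$ is added to \eqref{slow}. By Girsanov's theorem and the Cauchy--Schwarz inequality,
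\begin{equation}\label{girs}
\PP^b(E)\le e^{C\|b\|_\infty^2N}\,\PP(E)^{1/2}.
\end{equation}
The hierarchy \emph{with drift $b$} has the extra term $-\sum_v\nabla_{x_v}\cdot(b(t,x_v)f_T)$ on the right of \eqref{hier}. An \emph{entire solution} is a solution on $\R$ which satisfies \eqref{bound} with $a=a_0:=4C_0^2$. Here $C_0\ge2\bar c$ is the constant of Lemma \ref{lem:forest}, taken for $D\ge D_0/2$; it does not depend on $\ep$. The drift is zero unless it is mentioned.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use Theorem \ref{thm:ldp} and the following three propositions. The first is proved in Section \ref{sec:N}, and the other two in Section \ref{sec:hier}.

\begin{prop}\label{prop:limit}
Fix $\ep>0$, $D\geq D_0/2$ and a drift $b$. Let $E_N$ be events with $\limsup_N\frac1N\log\PP^b(E_N)=0$. Then there are $N_j\to\infty$, outcomes $\omega_j\in E_{N_j}$ and an entire solution with drift $b$ such that $\mu^{N_j}_t(\omega_j)\to\rho_t$, locally uniformly in $t$.
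\end{prop}

\begin{prop}\label{prop:stable}
{\rm i)} There is $D_+$ such that, for small $\ep$ and all $D\ge D_+$, every entire solution has $\rho\equiv1$.

{\rm ii)} For every $\bar D>D_0$ there is $\delta>0$ such that, if $\ep,|D-\bar D|\le\delta$, every entire solution with $\sup_t\dist(\rho_t,1)\le\delta$ has $\rho\equiv1$.
\end{prop}

Set $\chi(x)=2\cos(q\cdot x)$ and $b^\eta=\eta|q|^{-2}\ind_{[0,1]}(t)\nabla\chi$, so that $-\nabla\cdot b^\eta=\eta\ind_{[0,1]}\chi$.

\begin{prop}\label{prop:crit}
Assume \ref{H3}. For small $\ep\ge0$ there are functions $h_\ep(s,D)$, holomorphic in a fixed neighbourhood of $(0,D_0)$ and real at real points, such that $h_\ep\to h_0$ uniformly, $h_0(0,D)=D_0-D$, $\partial_sh_0(0,D_0)=-1/\kappa_0$, and
\begin{equation}\label{hexp}
h_\ep(0,D)=D_0-D+\ep D_1+o(\ep)\qquad\text{as }(\ep,D)\to(0,D_0).
\end{equation}
For small $r\ge0$ there are profiles $\rho^{[r]}$, depending on $\ep$ and $D$, with $\hat\rho^{[r]}(q)=r$ and $\|\rho^{[r]}-1\|\le Cr$. Set $H(r)=|q|^2r\,h_\ep(r^2,D)$. There is $\gamma>0$, and for every $\theta>0$ there is $\delta>0$, with the following property.

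Let $\ep,|D-D_0|\le\delta$ and $0\le\eta\le\delta$. Consider an entire solution with drift $b^\eta$ and $\sup_t\dist(\rho_t,1)\le\delta$, and put $r_m=|\hat\rho_m(q)|$. Then
\begin{equation}\label{rec}
|r_{m+1}-r_m-H(r_m)|\le\theta\big(|H(r_m)|+\eta e^{-\gamma m}\big)
\end{equation}
for all integers $m\ge1$, and also for $m=0$ if $\eta=0$. If $r_0=0$, then $r_1\ge(1-\theta)\eta$. If $\eta=0$ and $H(r_0)=0$, then $\rho_0$ is a translate of $\rho^{[r_0]}$.
\end{prop}

\subsection{Localization}
Let $\bar D>0$, and let $O$ be an open set containing the minimizers of $\cF_{\bar D}$. There is $c>0$ such that $\pi^{N,\ep,D}(\mu^N\notin O)\le e^{-cN}$ whenever $\ep$, $|D-\bar D|$ and $1/N$ are at most $c$. Indeed, a sequence of counterexamples with $c\to0$ would contradict Theorem \ref{thm:ldp}. For such parameters the event
\[
G_N=\{\mu^N_t\in O\text{ for all }t\in N^{-1}\mathbb Z\cap[-N,N]\}
\]
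satisfies
\begin{equation}\label{GN}
\PP(G_N^c)\le3N^2e^{-cN}.
\end{equation}
Now let $D\ge D_0/2$, and take a point in the support of a limit law of $(\mu^N_0,\mu^N_1)$. Along the corresponding subsequence, balls around this point whose radii tend to zero slowly enough have probability $e^{-o(N)}$. Intersecting with $G_N$ and applying Proposition \ref{prop:limit}, we obtain:
\begin{equation}\label{supp}
\text{each such point is $(\rho_0,\rho_1)$ for an entire solution with $\rho_t\in\bar O$ for all $t$.}
\end{equation}
With $O=\cP$ this holds for all $\ep$ and all $D\ge D_0/2$.

\subsection{Proof of a) and b)}
If $\bar D<D_*$, the compact set of minimizers does not contain $1$, and we take $O$ at positive distance from $1$. If $\bar D>D_*$, we take for $O$ a small ball around $1$ and combine \eqref{supp} with Proposition \ref{prop:stable} ii). The ranges $[\sigma,D_*-\sigma]$ and $[D_*+\sigma,D_+]$ are covered by finitely many of the resulting intervals around points $\bar D$. For $D\ge D_+$ we use Proposition \ref{prop:stable} i). This proves a).

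Let $D_*>D_0$. The minimizers of $\cF_D$ are zeros of the map
\begin{equation}\label{KM}
\rho\mapsto\rho-e^{-W*\rho/D}\Big/\int e^{-W*\rho/D},
\end{equation}
and weak convergence of such zeros implies convergence in $C^1$. For $D=D_*$ the derivative of \eqref{KM} at $1$ is invertible. So we can take $\delta$ as in Proposition \ref{prop:stable} ii), with $\bar D=D_*$, such that all minimizers other than $1$ are at distance more than $2\delta$ from $1$. Apply \eqref{supp} with $O=\{\dist(\cdot,1)\notin[\delta,2\delta]\}$. A continuous path in $\bar O$ with $\dist(\rho_0,1)<\delta$ stays within $\delta$ of $1$ at all times, and hence equals $1$. This proves b) for $D$ near $D_*$. Part a), with a smaller $\sigma$, covers the other values.

\subsection{Proof of c)}
\emph{Step 1: the critical point.} By Cauchy's estimates, the derivatives of $h_\ep$ converge to those of $h_0$. Hence, for small $\ep$, we have $\partial_sh_\ep<0$, $\partial_Dh_\ep<0$ and $|H'|\le\frac12$ on a fixed real neighbourhood of $(0,D_0)$. The zero set of $h_\ep$ there is a decreasing analytic curve $s=s_\ep(D)$. It crosses $s=0$ at a point $D_c(\ep)$ tending to $D_0$, and $\kappa_\ep:=-s_\ep'(D_c(\ep))\to\kappa_0$. By \eqref{hexp}, $D_c(\ep)=D_0+\ep D_1+o(\ep)$. Set $r_*=\sqrt{\max(s_\ep(D),0)}$. Then $H(r_*)=0$, and $H(r)$ has the sign of $r_*-r$ for $r>0$.

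Fix $\theta\le\frac14$ with $\theta\sum_{m\ge1}e^{-\gamma m}\le\frac14$. Take $\delta$ from Proposition \ref{prop:crit}, small enough that the $r_m$ lie in the above neighbourhood, and let $O$ be the open ball of radius $\delta$ around $1$. Choose $\sigma$ and $\ep_0$ so that all of this, as well as \eqref{GN} and \eqref{supp}, holds for $|D-D_0|\le\sigma$ and $\ep\le\ep_0$. The range $D\ge D_0+\sigma$ is covered by a). From now on $\ep$ and $D$ are fixed.

\emph{Step 2: only equilibria are charged.} For the solutions in \eqref{supp}, the increment $r_1-r_0$ lies between $\frac12H(r_0)$ and $\frac32H(r_0)$, and $|H(r_0)|\le\frac12|r_0-r_*|$. Therefore
\begin{equation}\label{mono}
r_1\text{ lies between $r_0$ and $r_*$},\qquad|r_1-r_*|\le|r_0-r_*|-\tfrac12|H(r_0)| .
\end{equation}
Under a limit law, $r_0$ and $r_1$ have the same distribution. Taking expectations gives $H(r_0)=0$ almost surely. So every limit law of $\mu^N$ is carried by $1$ and the translates of $\rho^{\ep,D}:=\rho^{[r_*]}$. This settles the case $D\ge D_c(\ep)$, in which $r_*=0$.

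\emph{Step 3: the uniform state is not charged if $D<D_c(\ep)$.} Put $\bar r=r_*/2$ and $R_m=|\hat\mu^N_m(q)|$. By \eqref{mono}, no entire solution in $\bar O$ has $r_1\le\bar r\le r_0$. Proposition \ref{prop:limit} and \eqref{GN} then give $c_*>0$ such that $\PP(R_1<\bar r\le R_0)\le e^{-c_*N}$ for large $N$. By stationarity, the event $\{R_0<\bar r\le R_1\}$ has the same probability. Hence, for every integer $M$,
\[
\PP\Big(R_0<\bar r\le\max_{1\le m\le M}R_m\Big)\le Me^{-c_*N}.
\]
By \eqref{girs} we can fix $0<\eta<\min(\delta,\bar r)$, independent of $M$, such that this event and $G_N^c$ both have $\PP^{b^\eta}$-probability tending to zero.

Suppose that a limit law of $\mu^N$ has an atom at $1$. The law of $\mu_0^N$ is the same under $\PP^{b^\eta}$ as under $\PP$. So Proposition \ref{prop:limit} produces, for each $M$, an entire solution with drift $b^\eta$ which stays in $\bar O$, has $r_0=0$, and has $r_m\le\bar r$ for $1\le m\le M$. Since $H\ge0$ on $[0,\bar r]$, summing \eqref{rec} gives
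\[
r_m\ge\frac\eta2+\frac12\sum_{1\le j<m}H(r_j),\qquad1\le m\le M .
\]
Thus $\bar r\ge\frac12(M-1)\min_{[\eta/2,\bar r]}H$, which is false for large $M$.

Every limit law is therefore carried by the translates of $\rho^{\ep,D}$. It is translation invariant, so it is the law of a uniform translate. Finally, \eqref{exponent} follows from $r_*^2=s_\ep(D)$. \qed

\section{The large $N$ limit: proof of Proposition \ref{prop:limit} and Theorem \ref{thm:kin} a)}\label{sec:N}

The main a priori bound holds for graphs of any size, including sizes proportional to $N$. This is the source of the exponential estimates.

\begin{lemma}\label{lem:forest}
There is $C_0$, depending only on $K$, $\bar c$, $\T$ and a positive lower bound for $D$, with the following property. Let $G$ be a graph with $k$ edges on a set $I\subset\{1,\dots,N\}$ of $m$ vertices. For all $t$ and all Borel sets $Q\subset\T^I$,
\[
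\PP^b\big(\text{all edges of $G$ are links at time $t$},\ (X^i_t)_{i\in I}\in Q\big)\le C_0^{m+k}N^{-k}|Q| .
\]
\end{lemma}

\begin{proof}
Condition on all the proposals; the $B^i$ remain independent Brownian motions. Put
\[
m_i^\pm=\sup_{0<u\le1}\frac1u\int_{t-u}^td_i^\pm(s)\,ds,\qquad\beta_i=(1+\|K\|_\infty)(1+m_i^++m_i^-).
\]
Consider one coordinate of $X^i$, on a circle of length $L$, and let $r_s$ be its distance to a given point. By Tanaka's formula, the martingale part of $r$ is $\sqrt{2D}\,\tilde B$, where $\tilde B$ is the integral of a sign against the corresponding coordinate of $B^i$. If $r$ does not visit $L/2$ during $(t-u,t]$, with $u\le1$, the same formula gives
\[
r_t\ge r_{t-u}+\xi(u),\qquad\xi(u):=\sqrt{2D}\,(\tilde B_t-\tilde B_{t-u})-\beta_iu .
\]
Let $\delta\le L/4$. Considering the last visit to $L/2$, we see that $r_t<\delta$ implies one of two events: $\xi$ stays below $\delta$ on $[0,1]$, or $\xi$ hits $-L/4$ before $\delta$. Now $\xi$ is a Brownian motion with drift $-\beta_i$. With $\vartheta=\beta_i/D$, the law of its maximum and its scale function bound the two probabilities by
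\[
\Big(\vartheta+\frac1{\sqrt{\pi D}}\Big)\delta\qquad\text{and}\qquad\frac{\vartheta\delta}{1-e^{-\vartheta L/4}}\le\Big(\vartheta+\frac4L\Big)\delta .
\]
By L\'evy's characterization, the $nm$ processes $\tilde B$ are independent. The conditional density of $(X^i_t)_{i\in I}$ is thus at most $\prod_{i\in I}(C\beta_i)^n$.

Each edge of $G$ must carry an alive proposal, and these have total intensity $\bar c/N$ per edge. Adding one proposal on each edge increases $m_i^\pm$ by at most $\deg_G(i)$. By Mecke's formula, the probability in the statement is at most
\[
C^m|Q|\Big(\frac{\bar c}N\Big)^k\prod_{i\in I}(1+\deg_G(i))^n\;\E\prod_{i\in I}(1+m_i^+)^n(1+m_i^-)^n .
\]
The first product is at most $e^{2nk}$. By the Cauchy--Schwarz inequality and independence, the expectation is at most $(\E(1+m_1^+)^{2n})^m$. This is at most $C^m$ by the $L^{2n}$ maximal ergodic inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
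\emph{Step 1: truncation.} Let $M$ be a large integer and $I_M=[-\sqrt M,\sqrt M]$. For $t\in I_M$, let $p_i(t)$ be the number of proposals involving $i$ which are alive at some time in $[-\sqrt M,t]$, and put $p_i=p_i(\sqrt M)$. Call $i$ \emph{active} at time $t$ if $p_i(t)\le M$. Define $f_T^{N,M}$ like $f^N_T$, using only \emph{active copies}, that is, copies all of whose vertices are active. An active particle has degree at most $M$. It therefore belongs to at most $mM^m$ active copies of a connected graph with $m$ vertices.

Enumerate the triples $(T,\psi,Q)$ made of a tree, a trigonometric monomial on $\T^T$, and a set which is either an open rational box in $\T^T$ or the whole space. Let $\Omega_{N,M}$ be the event that the following hold for the first $M$ triples.
\begin{enumerate}[label=(\roman*)]
\item $\sum_ip_i\ind_{p_i>M}\le e^{-M}N$.
\item Outside a set of times in $I_M$ of measure at most $1/N$, we have $f^{N,M}_T(t,Q)\le a_0^{|T|}|Q|$, and each graph obtained by adding to $T$ an edge between two of its vertices has at most $N/M$ active copies.
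\item The martingale obtained from $\langle f_T^{N,M},\psi\rangle$ by summing the Brownian integral and the compensated jumps due to creation and destruction of links is bounded by $1/M$ on $I_M$.
\end{enumerate}
In (iii), the jump at a proposal is split in two: we first update the link, and then deactivate particles.

\emph{Step 2: $\PP^b(\Omega_{N,M}^c)\le e^{-c_MN}$ for large $M$ and $N\geq N(M)$.} Split $p_i=p_i^++p_i^-$ according to orientation. Then $p_i\ind_{p_i>M}\le2\sum_\pm p_i^\pm\ind_{p_i^\pm>M/2}$. Each family $(p_i^\pm)_i$ consists of i.i.d.\ Poisson variables of mean $O(\sqrt M)$. So the terms on the right have mean $o(e^{-M})$, and Cram\'er's bound gives (i).

For (ii), fix $t$, a connected graph with $m$ vertices and $k$ edges, and a number $\Lambda\ge C_0^{m+k}N^{m-k}|Q|$. By Lemma \ref{lem:forest}, the expected number of ordered $l$-tuples of disjoint copies with positions in $Q$ is at most $\Lambda^l$. An active copy meets at most $m^2M^m$ active copies. Take $l=\lceil2\Lambda/(m^2M^m)\rceil$. If there are at least $4\Lambda$ active copies with positions in $Q$, a greedy choice produces at least $(2\Lambda)^l$ such tuples. By Markov's inequality this has probability at most $2^{-l}$. We use $\Lambda=C_0^{2m}N|Q|$ for trees, and $\Lambda=N/(4M)$ when $k=m$. Fubini's theorem and Markov's inequality then control the measure of the exceptional times.

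The martingale in (iii) has jumps and predictable bracket bounded by $C_M/N$, so Freedman's inequality applies.

\emph{Step 3: the equation.} Apply It\^o's formula to $\langle f_T^{N,M},\psi\rangle$ on a fixed bounded time interval. On $\Omega_{N,M}$ it gives the integrated weak form of the hierarchy with drift $b$, up to the following errors.
\begin{itemize}
\item Deactivations, and forces exerted by inactive particles, contribute $O((M+1)^{|T|}e^{-M})$, by (i).
\item Forces along links which join two vertices of a copy that are not adjacent in $T$ contribute $O(1/M)+C_M/N$, by (ii).
\item The compensator of the creations is a sum over pairs of active copies of $T'$ and $T''$ which are disjoint and not yet joined by the link in question. For a given copy of $T'$, this excludes at most $C_M$ copies of $T''$. The error is at most $C_M/N$.
\item The martingale contributes $O(1/M)$.
\end{itemize}
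The constants in the $O(\cdot)$ terms do not depend on $M$.

By Step 2 we can choose $N=N_M$ so large that $C_M/N\le1/M$, together with an outcome in $E_N\cap\Omega_{N,M}$ on which these identities hold. By (ii), the functions $t\mapsto\langle f_T^{N,M}(t),\psi\rangle$ are then bounded and Lipschitz uniformly in $M$, up to errors which vanish locally uniformly. Along a subsequence, all the $f_T^{N,M}$ therefore converge weakly, locally uniformly in $t$, to weakly continuous limits $f_T$. The bounds in (ii) pass to the limit at every time, and give \eqref{bound} with $a=a_0$. Tensor products are weakly continuous, so $f$ solves the hierarchy. Finally, by (i), the inactive particles carry a mass at most $e^{-M}$ of $\mu^N_t$.
\end{proof}

\subsection{The energy inequality}
Suppose that $u$, $G_v$ and $S_e$ are bounded in $L^2(\T^T)$, that $u$ is weakly continuous, and that
\begin{equation}\label{lin}
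\partial_tu=D\Delta u-\sum_v\nabla_{x_v}\cdot(K_{T,v}u+G_v)+\frac1\ep\sum_{\text{edges }e}(S_e-u).
\end{equation}
This is a heat equation with a source bounded in $H^{-1}$, so it may be tested with $u$. We have $|\sum_v\nabla_{x_v}\cdot K_{T,v}|\le C|T|$. Absorbing the gradients by Young's inequality, we find
\begin{equation}\label{energy}
\frac d{dt}\|u\|^2\le C|T|\,\|u\|^2+C\sum_v\|G_v\|^2+\frac1\ep\sum_e\big(\|S_e\|^2-\|u\|^2\big).
\end{equation}
The constant depends on $D$ only through a lower bound.

Let $f,\tilde f$ be families with $\|f_T\|,\|\tilde f_T\|\le a^{|T|}$ for all $T$. Set $u_T=f_T-\tilde f_T$ and
\[
\alpha=4\bar ca,\qquad y_T=\alpha^{-2|T|}\|u_T\|^2\le1,\qquad Y_m=\max_{|T|\le m}y_T .
\]
Suppose that the equation indexed by $T$ holds for $f$ with drift $b$, and for $\tilde f$ without drift. Then $u_T$ solves \eqref{lin} with
\[
G_v=\int K(y-x_v)u_{T+v}\,dy+b(t,x_v)f_T,\qquad S_e=\varphi\,(u_{T'}f_{T''}+\tilde f_{T'}u_{T''}).
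\]
By the choice of $\alpha$, $\|S_e\|\le\frac12\alpha^{|T|}Y_{|T|}^{1/2}$. Hence
\begin{equation}\label{y}
y_T'\le C|T|\big(Y_{|T|+1}+\|b_t\|_\infty^2\big)+\frac{|T|-1}\ep\Big(\frac14Y_{|T|}-y_T\Big),
\end{equation}
where $C$ depends on $a$ but not on $T$ or $\ep$.

\begin{proof}[Proof of Theorem \ref{thm:kin} a)]
For two solutions with the same initial data, \eqref{y} gives $Y_m(t)\le C_\ep m\int_0^tY_{m+1}$. Iterating $j$ times,
\[
Y_m(t)\le\binom{m+j-1}j(C_\ep t)^j\le2^m(2C_\ep t)^j .
\]
So the solutions agree for $t<1/(2C_\ep)$ and, by repetition, for all $t$.

For existence and convergence, take $\bar c>c_0$. For large $N$, the initial network is then a thinning of the proposals alive at time $0$. Lemma \ref{lem:forest} remains true for $t\ge0$. Indeed, at the price of a factor $\|\rho_0\|_\infty^m$ we may take the initial positions in $I$ to be uniform, and regard them as the endpoints of free Brownian motions run on $[-1,0]$. The proof of Proposition \ref{prop:limit} then applies on $[0,\sqrt M]$. A second moment computation gives $f^N_T(0)\to f_T(0)$ in probability. By Mecke's formula,
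\[
\E\|f_T^N(t)-f_T^{N,M}(t)\|_{TV}\le|T|\,\bar c^{\,|T|}\,\PP(p_1>M-|T|),
\]
which tends to zero as $M\to\infty$, uniformly in $N$. Fix $T$ and $t$. In any sequence of events whose probabilities are bounded below, we can therefore choose outcomes along which the limit solution has the prescribed initial data and $f_T^N(t)$ converges to $f_T(t)$. By uniqueness, the convergence holds in probability.
\end{proof}

\section{The hierarchy for small $\ep$: proof of Propositions \ref{prop:stable} and \ref{prop:crit}}\label{sec:hier}

\subsection{Closure}
The first lemma contains Theorem \ref{thm:kin} b).

\begin{lemma}\label{lem:slave}
Let $f,\tilde f$ be defined on $\R$, with $\|f_T\|,\|\tilde f_T\|\le a^{|T|}$. Suppose that they solve the equations with $|T|\ge2$, with drifts $b$ and $0$ respectively. If $\ep\le\ep_0(a)$ and $0\le\gamma\le1/(8\ep)$, then
\[
\|f_T(t)-\tilde f_T(t)\|\le\alpha^{|T|}\sup_{s\le t}e^{-\gamma(t-s)}\big(\|\rho_s-\tilde\rho_s\|+\|b_s\|_\infty\big).
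\]
\end{lemma}

\begin{proof}
Let $Y=\sup_mY_m$ and $k=|T|-1\ge1$. Integrate \eqref{y} from $-\infty$, using $|T|\le2k$ and $(k/\ep)/(k/\ep-2\gamma)\le\frac43$. This gives
\[
e^{2\gamma t}y_T(t)\le\Big(\frac13+C\ep\Big)\sup_{s\le t}e^{2\gamma s}Y(s)+C\ep\sup_{s\le t}e^{2\gamma s}\|b_s\|_\infty^2 .
\]
The suprema are finite. For small $\ep$ it follows that
\[
\sup_{s\le t}e^{2\gamma s}Y(s)\le\sup_{s\le t}e^{2\gamma s}\max\big(Y_1(s),\|b_s\|_\infty^2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stat}
Let $\ep$ be small, and put $w_T=2(8\bar c)^{|T|-1}\le a_0^{|T|}$. Let $\rho\in L^2(\T)$ and $D$ be complex, with $\|\rho\|<2$ and $|D-D_0|<D_0/2$. The stationary equations \eqref{hier} with $|T|\ge2$ have a unique solution $f[\rho]$ with first member $\rho$ and $\|f_T\|\le w_T$. It is holomorphic in $(\rho,D)$. The map $\rho\mapsto f[\rho]$ commutes with translations and with $x\mapsto-x$, and it is real for real data.
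\end{lemma}

\begin{proof}
Given $f$ with these bounds, put $G_v=\int K(y-x_v)f_{T+v}\,dy$ and $S_e=\varphi f_{T'}f_{T''}$. Then $\|G_v\|\le Cw_T$ and $\|S_e\|\le w_T/4$. The stationary form of \eqref{lin} is coercive for small $\ep$, uniformly in $T$, so it has a unique solution $u$ by the Lax--Milgram theorem. The computation leading to \eqref{energy}, with real parts, gives
\[
(1-C\ep)\|u\|^2\le\max_e\|S_e\|^2+C\ep\max_v\|G_v\|^2 .
\]
The resulting map on families therefore preserves the bounds. Its Lipschitz constant for the norm $\sup_T\|f_T\|/w_T$ is at most $\frac12+O(\ep)$. Its fixed point is a uniform limit of holomorphic iterates, and the symmetries follow from uniqueness.
\end{proof}

\subsection{The profiles and the function $h_\ep$}
Assume \ref{H3}. Let $J_\ep[\rho]$ be the flux \eqref{first} of $f[\rho]$, and let $J_0[\rho]=-\rho\,\nabla W*\rho$. Define
\[
\Psi_\ep(\rho,D)=D(\rho-1)-\Delta^{-1}\nabla\cdot J_\ep[\rho].
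\]
Write $\cG_2$ for the operator $\cG_T$ of the tree with two vertices. Then
\begin{equation}\label{gexp}
g[\rho]-\varphi\,\rho\otimes\rho=\ep\,\cG_2f[\rho].
\end{equation}
Thus $J_\ep-J_0$ is $O(1)$ in $L^2$ and $O(\ep)$ in $H^{-2}$. By interpolation, $\|\Psi_\ep-\Psi_0\|\le C\sqrt\ep$ on the domain of Lemma \ref{lem:stat}. By Cauchy's estimates, the derivatives converge too.

Let $\mathcal X\subset L^2$ be the space of even functions of $q\cdot x$ with mean zero. By symmetry, $\Psi_\ep$ maps $1+\mathcal X$ into $\mathcal X$, and $\Psi_\ep(1,D)=0$. The derivative of $\Psi_0$ at $(1,D_0)$ is the Fourier multiplier $D_0+\hat W(k)$, which is invertible on $\mathcal X\cap\chi^\perp$. The implicit function theorem therefore applies on a neighbourhood which does not depend on $\ep$. It gives $\rho^{[r]}\in1+r\chi+(\mathcal X\cap\chi^\perp)$ and a scalar $H(r)$ such that
\begin{equation}\label{LS}
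D\Delta\rho^{[r]}-\nabla\cdot J_\ep[\rho^{[r]}]=H(r)\,\chi .
\end{equation}
Both are holomorphic in $(r,D)$ near $(0,D_0)$, are real at real points, and converge uniformly as $\ep\to0$. We have $\rho^{[0]}=1$, so $\|\rho^{[r]}-1\|\le C|r|$. A translation which shifts $q\cdot x$ by $\pi$ changes $r$ into $-r$. Hence $H$ is odd, and $H(r)=|q|^2r\,h_\ep(r^2,D)$ defines $h_\ep$.

For $\ep=0$, the modes $2q$ and $q$ of \eqref{LS} give
\[
\hat\rho^{[r]}(2q)=\frac{D_0r^2}{2(D+\hat W(2q))}+O(r^4),\qquad
h_0(s,D)=D_0-D-\frac{D_0(D_0+2\hat W(2q))}{2(D+\hat W(2q))}\,s+O(s^2).
\]

It remains to check \eqref{hexp}. The derivative of $\Psi_\ep$ at $1$ commutes with translations, so it is a Fourier multiplier. Hence $\partial_r\rho^{[r]}=\chi$ at $r=0$. Test \eqref{LS} with $\cos(q\cdot x)$, and put $\psi(x,y)=-\sin(q\cdot x)\,q\cdot K(y-x)$. By \eqref{gexp},
\begin{equation}\label{h0}
|q|^2h_\ep(0,D)=|q|^2(D_0-D)+\ep\,\partial_r\big|_{r=0}\big\langle\cG_2f[1+r\chi],\psi\big\rangle .
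\end{equation}
Let $(\ep,D)\to(0,D_0)$. Multiplying the stationary equations by $\ep$ and using induction on $|T|$, we see that $f_T[\rho]$ converges weakly in $L^2$ to
\[
f^0_T=\prod_{vw}\varphi(x_w-x_v)\prod_v\rho(x_v).
\]
The bracket in \eqref{h0} is holomorphic in $r$ and uniformly bounded. So its derivative converges to that of $\langle\cG_2f^0,\psi\rangle$, computed at $D=D_0$. For $\rho=1+r\chi$ we have $-\nabla W*\rho=D_0\nabla\rho$, and therefore
\[
\cG_2f^0=(\nabla_y-\nabla_x)\cdot\big(\rho(x)\rho(y)\Gamma(y-x)\big)+O(r^2).
\]
Integrate by parts and set $z=y-x$. The limit of the derivative is
\[
\iint\big(\chi(x)+\chi(x+z)\big)\,\Gamma(z)\cdot\Big[-\cos(q\cdot x)\,(q\cdot K(z))\,q+2\sin(q\cdot x)\,\nabla(q\cdot K)(z)\Big]dx\,dz .
\]
The integrals of $\chi(x)+\chi(x+z)$ against $\cos(q\cdot x)$ and $\sin(q\cdot x)$ are $1+\cos(q\cdot z)$ and $-\sin(q\cdot z)$. The result is $|q|^2D_1$, which proves \eqref{hexp}.

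\subsection{Entire solutions near the uniform state}
For an entire solution, $\rho$ solves a heat equation with a bounded flux. By Duhamel's formula, $\rho_t$ is bounded in $H^{1/2}$, uniformly in $t$ and $\ep$. So $\dist(\rho_t,1)\le\delta$ implies $\|\rho_t-1\|\le\delta'$, where $\delta'\to0$ as $\delta\to0$.

Fix an integer $m\ge0$. We compare the entire solution $f$ with a family $\tilde f$, chosen as follows.
\begin{itemize}
\item For Proposition \ref{prop:stable} ii), $\tilde f$ is an arbitrary spatial translate of $f$. We put $\Sigma=0$, and let $\Pi$ be the projection on the modes $k\ne0$.
\item For Proposition \ref{prop:crit}, write $\hat\rho_m(q)=r_me^{i\vartheta}$. Let $\tilde f$ be the translate of $f[\rho^{[r_m]}]$ whose first member has this same Fourier coefficient. We put $\Sigma=2H(r_m)\cos(q\cdot x+\vartheta)$, and let $\Pi$ be the projection on the modes $k\ne0,\pm q$.
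\end{itemize}
In both cases $\|\tilde\rho_t-1\|\le C\delta'$. On the range of $\Pi$, the operator $\cL u=D\Delta u+\Delta W*u$ has eigenvalues at most $-c|k|^2$. So there is a fixed $\gamma>0$ such that
\begin{equation}\label{semi}
\|e^{t\cL}\Pi\|_{H^{-j}\to L^2}\le Ct^{-j/2}e^{-2\gamma t},\qquad0\le j\le3 .
\end{equation}
Put $u=\rho-\tilde\rho$ and
\[
\Theta=\sup_{t\le m+1}e^{-\gamma(m-t)}\big(\|u_t\|+\|b_t\|_\infty\big)<\infty,\qquad\omega(t)=\Theta\,e^{\gamma(m-t)} .
\]
By Lemma \ref{lem:slave}, $\|u_T(t)\|\le\alpha^{|T|}\omega(t)$ for $t\le m+1$. Subtracting the equations for $\rho$ and $\tilde\rho$ gives
\begin{equation}\label{u}
\partial_tu=\cL u+\Sigma-\nabla\cdot b+\nabla\cdot(E_1+E_2),
\end{equation}
where
\begin{align*}
E_1&=u\,\nabla W*(\rho-1)+(\tilde\rho-1)\nabla W*u-(\rho-1)b,\\
E_2&=-\int K(y-x)\big[(g-\tilde g)-\varphi\,(\rho\otimes\rho-\tilde\rho\otimes\tilde\rho)\big]dy .
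\end{align*}
For $t\le m+1$ we have $\|E_1\|\le C\delta'\omega$ and $\|E_2\|\le C\omega$. The equation for $g-\tilde g$ shows in addition that
\begin{equation}\label{E2}
E_2=\ep(\partial_tP_1+P_2),\qquad\|P_1\|+\|P_2\|_{H^{-2}}\le C\omega,
\end{equation}
with $P_1=\int K(y-x)(g-\tilde g)\,dy$.

Apply $\Pi$ to \eqref{u}, which removes $\Sigma$ and $\nabla\cdot b$, and use Duhamel's formula from $-\infty$. By \eqref{semi}, the term $E_1$ contributes at most $C\delta'\omega(t)$, and the integral of $E_2$ over $[t-\ep,t]$ at most $C\sqrt\ep\,\omega(t)$. On $(-\infty,t-\ep]$ we insert \eqref{E2} and integrate by parts in time. This gives
\[
\ep\,e^{\ep\cL}\Pi\nabla\cdot P_1(t-\ep)+\ep\int_{-\infty}^{t-\ep}e^{(t-s)\cL}\Pi\big(\cL\nabla\cdot P_1+\nabla\cdot P_2\big)\,ds,
\]
which is again at most $C\sqrt\ep\,\omega(t)$, by \eqref{semi} with $j=1$ and $j=3$. Hence
\begin{equation}\label{Pi}
\|\Pi u_t\|\le C(\delta'+\sqrt\ep)\,\omega(t),\qquad t\le m+1 .
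\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
In case ii) we have $\Pi u=u$ and $b=0$, so \eqref{Pi} forces $\Theta=0$ for small $\delta$. Thus $\rho_t$ equals all its translates, and $\rho\equiv1$.

In case i), take again for $\tilde f$ a translate of $f$. Lemma \ref{lem:slave} with $\gamma=0$ gives $\sup_t\|J-\tilde J\|\le C\sup_t\|u\|$, uniformly in large $D$. Duhamel's formula for \eqref{first} then gives $\sup_t\|u\|\le CD^{-1}\sup_t\|u\|$. So $u=0$ when $D$ is large.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:crit}]
Let $\zeta(t)=\hat u_t(q)$, so that $\zeta(m)=0$. Integrate the mode $q$ of \eqref{u} from $m$ to $t\le m+1$, using \eqref{E2}:
\begin{equation}\label{zeta}
\Big|\zeta(t)-(t-m)e^{i\vartheta}H(r_m)-\eta\int_m^t\ind_{[0,1]}\Big|\le C\big(|D-D_0|+\delta'+\ep\big)\,\omega(t).
\end{equation}
Both $b_t$ and the integral on the left vanish unless $t\le1$. For small $\delta$, \eqref{Pi} and \eqref{zeta} therefore give
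\[
\Theta\le C\big(|H(r_m)|+\eta e^{-\gamma m}\big)+\tfrac12\Theta .
\]
In particular $\rho_m=\tilde\rho$ if $\eta=0$ and $H(r_m)=0$. Insert the resulting bound on $\Theta$ into \eqref{zeta} at $t=m+1$. For $\delta$ small in terms of $\theta$, we obtain
\[
\big|\hat\rho_{m+1}(q)-e^{i\vartheta}(r_m+H(r_m))-\eta\ind_{m=0}\big|\le\theta\big(|H(r_m)|+\eta e^{-\gamma m}\big).
\]
Since $|H(r)|\le r/2$ in the range considered, the remaining claims follow by taking moduli.
\end{proof}

\section{Averaging at the exponential scale: proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

In this section $X$ is the stationary process with parameters $\ep=\ep_N$ and $D_N$. Let $\bar X$ solve the mean-field system
\[
d\bar X^i_t=\frac1N\sum_j\nabla W(\bar X^j_t-\bar X^i_t)\,dt+\sqrt{2D}\,dB^i_t,\qquad\bar X_0=X_0 .
\]
We lift both systems to $\R^n$. Fix $\tau>0$. We call a family of non-negative variables $Z^N_t$ \emph{negligible} if
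\[
\frac1N\log\sup_{0\le t\le\tau}\E e^{\lambda Z^N_t}\to0\qquad\text{for every }\lambda>0 .
\]
By the inequalities of H\"older and Jensen, this property is preserved by finite sums and by integration in time.

\begin{lemma}\label{lem:couple}
The family $\sum_i|X^i_t-\bar X^i_t|$ is negligible.
\end{lemma}

\begin{proof}
Write $K_{ij}(s)=K(X^j_s-X^i_s)$, and define $\varphi_{ij}$ in the same way. The family $|\sqrt{D_N}-\sqrt D|\sum_i|B^i_t-B_0^i|$ is negligible. By Gronwall's lemma, it thus suffices to treat
\[
\sum_i\Big|\int_0^t\sum_j\Big(A_{ij}-\frac{\varphi_{ij}}N\Big)K_{ij}\,ds\Big| .
\]
Let $V^i_t$ be the sum of $\ell K_{ij}(s)$ over the accepted proposals involving $i$, where $s\in(0,t]$ is the time of the proposal, $\ell$ its lifetime and $j$ its other endpoint. The compensator of $V^i$ is $\frac1N\int_0^t\sum_j(1-A_{ij})\varphi_{ij}K_{ij}\,ds$. Replacing $1-A_{ij}$ by $1$ costs at most $\frac CN\int_0^t\sum_id_i$ in total, which is negligible.

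Let $M^i$ be $V^i$ minus its compensator. For signs $\varsigma_i\in\{\pm1\}^n$, the martingale $\sum_i\varsigma_i\cdot M^i$ has jumps at most $C\ell$, occurring at rate at most $\bar cN/\ep$. Hence
\[
\log\E e^{\lambda\sum_i\varsigma_i\cdot M^i_t}\le\frac{\bar cN\tau}\ep\,\E\big(e^{C\lambda\ell}-1-C\lambda\ell\big)=O(\ep N).
\]
Summing over the signs gives $\limsup\frac1N\log\sup_t\E e^{\lambda\sum_i|M^i_t|}\le n\log2$ for every $\lambda$. By Jensen's inequality the limit must then be zero.

It remains to compare $V^i_t$ with $\int_0^t\sum_jA_{ij}K_{ij}\,ds$. Let $\Lambda_t$ be the total residual lifetime of the proposals alive at time $t$. Let $\Lambda'_t$ be the number of these proposals which are older than $\sqrt\ep$, and let $o_i(t)$ be the oscillation of $X^i$ on $[t-\sqrt\ep,t]$. The sum over $i$ of the differences is at most
\[
C(\Lambda_0+\Lambda_t)+C\int_0^t\Big(\Lambda'_s+\sum_id_i(s)\min(1,o_i(s))\Big)ds .
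\]
The variable $\Lambda_t$ is a sum of a Poisson number, of mean at most $\bar cN$, of exponential variables of mean $\ep$. The variable $\Lambda'_t$ is Poisson with mean at most $\bar cNe^{-1/\sqrt\ep}$. Both are negligible.

Finally, $d_i\min(1,o_i)\le(d_i-2L)_++2Lo_i$ for every $L$. The sum $\sum_io_i(t)$ is negligible, since it is bounded by the Brownian oscillations and $C\int_{t-\sqrt\ep}^t\sum_id_i$. By the Cauchy--Schwarz inequality and independence,
\[
\frac1N\log\E e^{\lambda\sum_i(d_i-2L)_+}\le\log\E e^{2\lambda(d_1^+-L)_+}.
\]
The right side tends to zero as $L\to\infty$, uniformly in $N$, and this completes the proof.
\end{proof}

\subsection{The rate function of one time step}
For $\mu,\nu\in\cP$, let $I(\mu,\nu)$ be the infimum of $\frac1{4D}\int_0^1\!\int|v_t|^2d\rho_t\,dt$ over the weakly continuous solutions of
\begin{equation}\label{control}
\partial_t\rho=D\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho)-\nabla\cdot(\rho v),\qquad\rho_0=\mu,\quad\rho_1=\nu .
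\end{equation}
We use two known results. The first is the theorem of Dawson and G\"artner \cite{DG} (see also \cite{GS} for the torus). For deterministic initial configurations whose empirical measures converge to $\mu_0$, the empirical measures of $\bar X$ at times $1,\dots,m$ satisfy the large deviation principle with rate $\sum_{j<m}I(\mu_j,\mu_{j+1})$. The second is the theorem on mixtures \cite{Big}. Since the first result holds along every convergent sequence of initial data, $I$ is jointly lower semicontinuous. Moreover, if the initial empirical measure is random and satisfies the large deviation principle with rate $S$, then the joint rate at times $0,\dots,m$ is
\begin{equation}\label{joint}
S(\mu_0)+\sum_{j<m}I(\mu_j,\mu_{j+1}).
\end{equation}

Since $\cP$ is compact, every subsequence has a further subsequence along which $\mu_0^N$ satisfies the large deviation principle with some rate $S$ \cite[Lemma 4.1.23]{DZ}. We have to show that $S=F:=\cF_D-\min\cF_D$. By Lemma \ref{lem:couple} and exponential equivalence, $(\mu^N_0,\dots,\mu^N_m)$ has the rate \eqref{joint}. Stationarity then gives
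\begin{equation}\label{S}
S(\nu)=\min_\mu\big[S(\mu)+I(\mu,\nu)\big].
\end{equation}
The mean-field system is reversible for the Gibbs measure with density proportional to $\exp(-\frac1{2ND}\sum_{i,j}W(x^i-x^j))$. By the theorems of Sanov and Varadhan, this measure has rate $F$. Therefore
\begin{equation}\label{rev}
F(\mu)+I(\mu,\nu)=F(\nu)+I(\nu,\mu).
\end{equation}
Equation \eqref{S} alone does not determine $S$ when \eqref{macro} has several stationary solutions.

Let $\Phi$ be the time-one map of \eqref{macro}, and let $\cC$ be the set of its stationary solutions, that is, of the zeros of \eqref{KM}. By parabolic regularity, $\Phi$ maps $\cP$ continuously into a compact set of positive densities in $C^1$. Since $F$ is a strict Lyapunov function, all limit points of orbits lie in $\cC$; see \cite{CP,CGPS}.

\begin{lemma}\label{lem:I}
\begin{enumerate}[label={\rm\roman*)}]
\item $I(\mu,\nu)=0$ if and only if $\nu=\Phi\mu$. For $\nu\in\Phi(\cP)$ and $p\in\cC$, we have $I(\nu,p)\le C\|\nu-p\|_{C^1}^2$.
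\item If $I(\mu,\nu)<\infty$, then $F(\nu)<\infty$. If $\mu_j\to p\in\cC$ and $I(\mu_j,\nu_j)\to0$, then $\nu_j\to p$ and $F(\nu_j)\to F(p)$.
\item If $O\supset\cC$ is open, the infimum of $\sum_{j<L}I(\mu_j,\mu_{j+1})$ over sequences outside $O$ tends to infinity with $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first claim holds because the infimum defining $I$ is attained \cite{DG}. For the second, take $\rho_t=(1-t)\nu+tp$ and
\[
\rho v=\nabla\Delta^{-1}(\nu-p)+D\nabla\rho+\rho\,\nabla W*\rho ,
\]
and use $D\nabla p+p\,\nabla W*p=0$.

ii) Let $(\rho,v)$ solve \eqref{control}. Let $P_{s,t}$ be the transition operators of the diffusion with drift $-\nabla W*\rho_t$, and put $\nu'=\mu P_{0,1}$. The drift is uniformly bounded, so $\nu'$ lies in a fixed compact set of positive continuous densities. For smooth $\psi$, test \eqref{control} with $w_t=\log P_{t,1}e^\psi$:
\[
\int\psi\,d\nu-\int w_0\,d\mu=\int_0^1\!\!\int\big(v\cdot\nabla w-D|\nabla w|^2\big)d\rho_t\,dt\le\frac1{4D}\int_0^1\!\!\int|v|^2d\rho_t\,dt .
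\]
By Jensen's inequality, $\int w_0\,d\mu\le\log\int e^\psi d\nu'$. So the relative entropy $\mathrm{KL}(\nu|\nu')$ is bounded by the cost of $(\rho,v)$. Since
\[
\int\nu\log\nu=\mathrm{KL}(\nu|\nu')+\int\log\nu'\,d\nu,
\]
the first claim follows. In the second claim, $\nu_j\to p$ by i) and lower semicontinuity. By Pinsker's inequality and compactness, $\nu'_j\to p$ uniformly. The same identity then gives $F(\nu_j)\to F(p)$.

iii) By compactness, there is $L_0$ such that every orbit of $\Phi$ meets $O$ within $L_0$ steps. By i) and lower semicontinuity, the infimum is positive for $L=L_0$. Now split a long sequence into blocks.
\end{proof}

\subsection{Identification of $S$}
By \eqref{S} and Lemma \ref{lem:I} ii), $S=\infty$ outside $\mathcal D=\{F<\infty\}$. On $\mathcal D$ put $U=S-F\in(-\infty,\infty]$. By \eqref{S} and \eqref{rev},
\begin{equation}\label{U}
U(\nu)=\min_{\mu\in\mathcal D}\big[U(\mu)+I(\nu,\mu)\big].
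\end{equation}
As $\min S=\min F=0$, it suffices to prove that $U$ is constant.

\emph{Step 1: if $U(\nu)<\infty$, there is $p\in\cC$ with $U(p)\le U(\nu)$.} Starting from $\nu_0=\nu$, choose successive minimizers in \eqref{S}, so that $S(\nu_j)=S(\nu_{j+1})+I(\nu_{j+1},\nu_j)$. These are also minimizers in \eqref{U}, so $U(\nu_j)$ is non-increasing. Moreover $\sum_jI(\nu_{j+1},\nu_j)\le S(\nu)$. By Lemma \ref{lem:I} iii), $\nu_{j+1}$ converges to some $p\in\cC$ along a subsequence. By ii), $\nu_j\to p$ and $F(\nu_j)\to F(p)$ along this subsequence. The lower semicontinuity of $S$ gives the claim.

\emph{Step 2: $U$ is locally constant on $\cC$.} By Step 1, \eqref{U} and Lemma \ref{lem:I} i), $U$ is finite on $\cC$ and
\[
|U(p)-U(p')|\le C\|p-p'\|_{C^1}^2,\qquad p,p'\in\cC .
\]
So $U$ is constant along rectifiable arcs in $\cC$. The map \eqref{KM} is real analytic on $C^1(\T)$, and its derivative is the identity plus a compact operator. By the Lyapunov--Schmidt reduction, $\cC$ is locally the image of a finite-dimensional real analytic set under an analytic embedding. Such sets are locally connected by rectifiable arcs \cite{BM}, and the claim follows.

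\emph{Step 3: behaviour near $\cC$.} Put $u_*=\min_\cC U$. By Step 1, $U\ge u_*$ on $\mathcal D$. For $\nu\in\mathcal D$ and $p\in\cC$, \eqref{U} gives
\begin{equation}\label{usc}
U(\nu)\le U(\Phi\nu)\le U(p)+C\|\Phi\nu-p\|_{C^1}^2 .
\end{equation}
Following the orbit of $\nu$, we deduce that $U\le\max_\cC U$. It remains to show that the compact set $\cC_2=\cC\cap\{U>u_*\}$ is empty. Suppose that it is not, and put $\cC_1=\cC\setminus\cC_2$, which is also compact.

We claim that $\nu_j\to p\in\cC$ and $U(\nu_j)\to u_*$ imply $p\in\cC_1$. Indeed, the minimizers $\mu_j$ in \eqref{U} satisfy $I(\nu_j,\mu_j)\to0$ and $U(\mu_j)\to u_*$. By Lemma \ref{lem:I} ii), $\mu_j\to p$ and $F(\mu_j)\to F(p)$, so $U(p)\le u_*$.

Let $O_i^r$ be the open $r$-neighbourhood of $\cC_i$ in $\cP$. By the claim and \eqref{usc}, there are $\kappa,r_0>0$ such that $O_1^{r_0}$ and $O_2^{r_0}$ are disjoint and
\begin{equation}\label{gap}
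S\le F+u_*+\kappa\ \text{ on }O_1^{r_0},\qquad S\ge F+u_*+2\kappa\ \text{ on }O_2^{r_0}.
\end{equation}

\emph{Step 4: balance of transitions.} Define
\[
\mathcal B(r)=\inf\Big\{F(\mu_0)+\sum_{j<m}I(\mu_j,\mu_{j+1}):\ m\ge1,\ \mu_0\in O_1^r,\ \mu_m\in O_2^r\Big\}.
\]
This function is finite and monotone. By \eqref{rev}, it does not change when the two neighbourhoods are exchanged. Fix a continuity point $r<r_0$, and write $O_i=O_i^r$.

Let $p_{12}$ be the probability that $\mu^N_0\in O_1$ and that the next visit of $(\mu^N_j)_{j\ge1}$ to $O_1\cup O_2$ takes place in $O_2$. Define $p_{21}$ symmetrically. The two kinds of transition alternate, so the numbers of them which start in a given time interval differ by at most one. By stationarity, $p_{12}=p_{21}$.

For every $m$ we have $\PP(\mu^N_0\in O_1,\ \mu^N_m\in O_2)\le m\,p_{12}$. The large deviation lower bound and \eqref{gap} give
\[
\liminf_N\frac1N\log p_{12}\ge-\big(u_*+\kappa+\mathcal B(r)\big).
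\]
On the other hand, for every $L$,
\[
p_{21}\le\sum_{m\le L}\PP\big(\mu^N_0\in O_2,\ \mu^N_m\in O_1\big)+\PP\big(\mu^N_1,\dots,\mu^N_L\notin O_1\cup O_2\big).
\]
By Lemma \ref{lem:I} iii), the exponential rate of the last term is as large as we wish when $L$ is large. The closure of $O_i$ lies in $O_i^{r'}$ for every $r'>r$. The upper bound, \eqref{gap} and the continuity of $\mathcal B$ at $r$ therefore give
\[
\limsup_N\frac1N\log p_{21}\le-\big(u_*+2\kappa+\mathcal B(r)\big).
\]
This contradicts $p_{12}=p_{21}$. Hence $\cC_2$ is empty and $S=F$. \qed

\appendix
\section{The stationary process}\label{app}

Fix $N$, $\ep$ and $D$. Only finitely many proposals are alive during a bounded time interval. Between their births and deaths, \eqref{slow} has Lipschitz coefficients. So the process has a unique strong solution from any initial state.

Call an integer $j$ a \emph{renewal} if no proposal is alive during $[j,j+1]$. This event has positive probability, so by ergodicity there are infinitely many renewals in both directions of time. Once the initial links have died, the particles move freely during a renewal interval. At its end there are no links, and the positions have a transition density bounded below by a positive constant.

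Condition on the proposals and start the process at time $-m$ without links. By Doeblin's coupling at the renewals, the conditional law of $(X,A)$ and of the Brownian increments on any half-line $[s,\infty)$ converges in total variation as $m\to\infty$, to a limit which does not depend on the initial positions. These limits define a process on $\R$ which is stationary jointly with the noise. The Brownian increments after time $s$ are independent of the past and of all the proposals, as required in Lemma \ref{lem:forest}. The same coupling, run forward in time, shows that the law of this process at a fixed time is the only invariant measure.

\end{document}
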